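\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\cat}{cat}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[Wedge decompositions and category of linkage spaces]{Wedge decompositions and Lusternik--Schnirelmann category of moduli spaces of linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geq 4$, the moduli space of a generic closed linkage with $n$ links in $\R^d$ becomes an explicit wedge of spheres when the primes up to $n-3$ are inverted. If $2n>3d+1$, no prime up to $n-5$ can be left out. We also determine the families of these spaces on which the Lusternik--Schnirelmann category is bounded. The answer depends on whether $d-1$ is twice a prime power.
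\end{abstract}
\maketitle

\section{Introduction}

A length vector $\ell\in\R^n$ determines the moduli space $\M_d(\ell)$ of closed polygons in $\R^d$ with these side lengths, taken up to rotations and translations. For generic $\ell$ and $d=2,3$ this is a manifold whose homology is known \cite{farsch,hauknu}. For $d\geq 4$ it is usually singular. The shape spaces $\Sigma^{n-1}_{d-1}$ of \cite{kebacl} are the special case $\ell=(1,\ldots,1,n-2)$.

Sch\"utz \cite{schuetz} showed that $\M_d(\ell)$ is highly connected, and that it is a sphere for $n=d+1$. He computed the rational Betti numbers for odd $d$, with a closed formula for $d=5$ \cite[Thm.1.2]{schuetz}, and noted that the rational cohomology ring of $\M_5(\ell)$ is trivial. His later papers \cite{schint,schodd} use intersection homology to distinguish homeomorphism types.

Our first theorem turns the formula for the Betti numbers into a description of the homotopy type, for every $d\geq 4$, and says which primes have to be inverted for this. Throughout, $\ell$ is generic, $\ell_n$ is a largest entry, $\M_d(\ell)\neq\emptyset$, and $n\geq d+1$. For smaller $n$ the space is contractible. Let $a_k$ be the number of short subsets of $\{1,\ldots,n\}$ which contain $n$ and have $k+1$ elements; the terminology is recalled in Section \ref{basics}. Write $d-1=2s+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put
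\[
 R_k(t)\,=\,t^{\varepsilon k+s}\sum t^{2(i_1+\cdots+i_s)}.
\]
The sum runs over the sequences $0<i_1<\cdots<i_s<k$ whose entries all have the same parity. For even $d$ this is required to be the parity of $k$.

\begin{theorem}\label{thmA}
Let $d\geq 4$.
\begin{enumerate}
\item After inverting the primes $p\leq n-3$, the space $\M_d(\ell)$ is homotopy equivalent to a wedge of spheres. The number of $j$-spheres is the coefficient of $t^j$ in
\begin{align*}
 &\sum_k a_k\,\bigl(t^{-1}R_{n-2-k}(t)+R_k(t)\bigr) &&\text{for even }d,\\
 &\sum_k a_k\,t^{-1}\bigl(R_{n-2-k}(t)-R_k(t)\bigr) &&\text{for odd }d.
\end{align*}
\item Let $2n>3d+1$, and let $p\leq n-5$ be a prime. Then no suspension of $\M_d(\ell)$ is a wedge of spheres at $p$. For odd $d$ and $\ell=(1,\ldots,1,n-2)$ this holds for all primes $p\leq n-3$.
\end{enumerate}
\end{theorem}

So in the range of (2) the bound $n-3$ is optimal for odd $d$, and for any individual $\ell$ and $d$ at most one prime is left undecided. The bound does not involve $d$, although $\M_d(\ell)$ has dimension about $n(d-1)$.

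A wedge of spheres is covered by two open sets which are contractible in it. The failure of Theorem \ref{thmA}(1) over the integers can therefore be measured by the Lusternik--Schnirelmann category $\cat$, the least $j$ such that $j+1$ open sets of this kind suffice. Let $m(\ell)$ be the largest $k$ with $a_k\neq 0$.

\begin{theorem}\label{thmB}
Let $d\geq 4$.
\begin{enumerate}
\item There is a constant $c>0$, depending only on $d$, with $\cat\M_d(\ell)\geq c\sqrt{m(\ell)}-1$.
\item If $d-1$ is twice a prime power, then $\cat\M_d(\ell)\to\infty$ as $n\to\infty$, uniformly in $\ell$.
\item If $d-1$ is not twice a prime power, then $\cat\M_d(\ell)\leq 6d^2(m(\ell)+1)$.
\end{enumerate}
Hence the category is bounded on a family of length vectors if and only if $n$ is bounded in case (2), and if and only if $m(\ell)$ is bounded in case (3).
\end{theorem}

In particular, $\M_5(\ell)$ has large category for every $\ell$ with many entries, although it is rationally a wedge of spheres. Shape spaces have $m(\ell)=0$. Their category is thus unbounded for $d=5,7,9,11,15,\ldots$, and bounded for $d=13,21,25,\ldots$ and for all even $d\geq 4$. We do not know the true rate of growth between (1) and (3), and the proof of (2) gives no rate.

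Some of the methods have precedents. Baird \cite{baird} used a maximal torus to show that cup products vanish in certain $SU(2)$-orbit spaces. Telescopes of equivariant maps of degree zero appear in \cite{conmon,hsiang}, and Lemma \ref{split} for odd rank is essentially contained there. The use of the Segal conjecture in (2) is modelled on Borsuk--Ulam theorems such as those of Bartsch \cite{bartsch}. Twice a prime power also occurs as an exception for symmetric groups in \cite{avvkud}.

Section \ref{basics} contains the geometric input. In Section \ref{torus} we decompose the orbit space of a maximal torus, and Theorem \ref{thmA} is deduced in Section \ref{poincare}. The lower bounds of Theorem \ref{thmB} are proved in Section \ref{lower}, and the upper bound in Section \ref{upper}. An appendix supplies a fact about the Hopf map.

\section{Chain spaces and stable configurations}
\label{basics}

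A subset $J\subset\{1,\ldots,n\}$ is \emph{short} if $\sum_{i\in J}\ell_i<\sum_{i\notin J}\ell_i$, and \emph{long} if the reverse strict inequality holds. The vector $\ell$ is \emph{generic} if every subset is short or long. We fix $d\geq 4$ and write
\[
 r=d-1,\qquad \R^d=\R e_1\oplus W,\qquad G=SO(W).
\]
With the convention $z_n=e_1$, the \emph{chain space} is the closed orientable $G$-manifold
\[
 \Ch=\Ch_d(\ell)=\Bigl\{(z_1,\ldots,z_{n-1})\in (S^{d-1})^{n-1}\Bigm| \sum_{i=1}^n\ell_iz_i=0\Bigr\},
\]
and $\M=\M_d(\ell)$ equals $\Ch/G$. For a representation $U$ we write $kU$ for the sum of $k$ copies, $S(U)$ for the unit sphere and $S^U$ for the one-point compactification. Stereographic projection identifies $S^{d-1}$ with $S^W$ and $e_1$ with $\infty$.

The homology of $\M_2(\ell)$ is free of total rank $2\sum a_k$ by \cite{farsch}. The space $\M_3(\ell)$ is a closed symplectic manifold of dimension $2(n-3)$. By \cite{hauknu} its homology is free and lies in even degrees, with rank
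\[
 \mu_k=\sum_{i\leq k}(a_i-a_{n-2-i})
\]
in degree $2k$. In particular $\mu_0=1$, and $\mu_k>0$ for $k\leq n-3$.

\begin{proposition}\label{filtrations}
Up to $G$-homotopy equivalence there are finite filtrations
\begin{enumerate}
\item of $\Ch_+$, having for each $k$ exactly $\mu_k$ quotients $B_k=S(W)_+\wedge S^{kW}$;
\item of $\Sigma(\Ch_+)$, having for each $k$ exactly $a_k$ quotients $S^{(n-2-k)W}$ and $a_k$ quotients $\Sigma S^{kW}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Prop.5.1]{schuetz} there is an invariant Morse--Bott function on $\Ch$ whose critical set consists, for each $k$, of $\mu_k$ orbits $G/SO(r-1)$ with negative bundle $G\times_{SO(r-1)}kW$. This gives (1).

By \cite[Thm.3.2]{hausma}, see also \cite[\S 3]{fahasc}, $\Ch$ bounds the compact $G$-manifold $\mathcal V$ given by $\sum_{i<n}\ell_iz_i=-te_1$, $t\geq\ell_n$. The invariant function $-t$ on $\mathcal V$ is Morse, and its critical set consists of $a_k$ points of index $kr$ for each $k$. These are fixed points with tangent representation $(n-2)W$. So $-t$ filters $\mathcal V_+$ with quotients $S^{kW}$, and $t$ filters $\mathcal V/\Ch$ with quotients $S^{(n-2-k)W}$. The mapping cone of $\mathcal V_+\to\mathcal V/\Ch$ is $\Sigma(\Ch_+)$, which gives (2).
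\end{proof}

The function in (1) yields a cell structure for $\Ch$ with one $0$-cell and no $1$-cells. Hence $\Ch$ is simply connected, and so are its quotients by connected compact groups.

\begin{definition}
A point $z\in(S^{d-1})^{n-1}$ is \emph{stable} if there is no long subset of $\{1,\ldots,n\}$ on which $i\mapsto z_i$ is constant. We write $\St$ for the space of stable points.
\end{definition}

The next lemma uses the conformal barycentre of \cite{douear}, in the manner of \cite{kapmil}.

\begin{lemma}\label{retract}
The space $\Ch$ is an equivariant deformation retract of $\St$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\Ch\subset\St$. For $z\in\St$ consider the function
\[
 x\mapsto\sum_{i=1}^n\ell_i\log\frac{|x-z_i|^2}{1-|x|^2}
\]
on the Poincar\'e ball $\mathbf H^d$. It tends to $\infty$ at the boundary, since each boundary point carries less than half of the total weight. It is a positive combination of Busemann functions with at least three distinct centres, so its hyperbolic Hessian is positive definite. Hence it has a unique critical point $b(z)$, which is smooth in $z$ and natural under M\"obius transformations. The gradient at $0$ shows that $\Ch=b^{-1}(0)$.

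The group generated by the translations and positive dilations of $W$ fixes $e_1$, acts simply transitively on $\mathbf H^d$, and is normalized by $G$. Therefore $\St\cong\Ch\times\mathbf H^d$ equivariantly.
\end{proof}

We use this lemma to regard maps into $\St/G$ as maps into $\M$. Let $J\subset\{1,\ldots,n-1\}$ be such that $J\cup\{n\}$ is short, and let $W'\subset W$ be a non-zero subspace. Denote by $\St_J(W')$ the set of $z\in\St$ with $z_i=\infty$ for $i\in J$ and $z_i\in W'$ for the other $i<n$.

\begin{lemma}\label{connected}
The space $\St_J(W')$ is $(n-m(\ell)-4)$-connected.
\end{lemma}

\begin{proof}
It is obtained from a vector space by removing one linear subspace for each long set $L$ disjoint from $J\cup\{n\}$. This subspace has codimension at least $|L|-1$. The complement of $L$ is short and contains $n$, so $|L|-1\geq n-m(\ell)-2$.
\end{proof}

Let $\M^{\rm sing}\subset\M$ be the set of non-free orbits. It consists of the polygons which span at most $d-2$ dimensions, and equals $\Ch_{d-2}(\ell)/O(d-3)$. It is a subpolyhedron of codimension $2(n-d)+1$, see \cite[\S 2]{schodd}. The complement $\M^{\rm reg}$ is an orientable manifold of dimension
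\[
 D=(n-3)r-\tfrac12(d-2)(d-3).
\]
We write $\xi$ for the vector bundle over $\M^{\rm reg}$ associated with $W$.

\begin{lemma}\label{singular}
The inclusion $\M^{\rm sing}\to\M$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $I$ be a maximal short subset of $\{1,\ldots,n-1\}$, and $I'$ its complement in that set. As $\ell_n$ is a largest entry, $I\cup\{n\}$ is long, so $I'$ is short. For $z\in\Ch_{d-2}(\ell)$, $i<n$ and $0\leq\theta\leq\pi/2$, replace $z_i$ by $\cos\theta\, z_i\pm\sin\theta\, e_{d-1}$, with the plus sign on $I$ and the minus sign on $I'$. For $\theta>0$ coincidences occur only within $I$ or within $I'$, so this homotopy stays in $\St$. It ends in a constant map. It passes to orbit spaces, because an element of $O(d-3)$ extends to an element of $G$ which fixes $e_{d-1}$.
\end{proof}

\section{The orbit space of a maximal torus}
\label{torus}

Write $W=\R^\varepsilon\oplus L_1\oplus\cdots\oplus L_s$ with $L_b=\C$. Let $T=(S^1)^s$ be the corresponding maximal torus of $G$, with normalizer $N$ and Weyl group $\mathcal W=N/T$. Put $\Lambda=\Z[1/(n-3)!]$. Since $n\geq d+1$, the order of $\mathcal W$ is invertible in $\Lambda$.

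\begin{lemma}\label{weyl}
Let $Z$ be a finite $G$-CW-complex, and take coefficients in a field or a subring of the rationals in which $|\mathcal W|$ is invertible. Then $H_\ast(Z/T)_{\mathcal W}\to H_\ast(Z/G)$ is an isomorphism.
\end{lemma}

\begin{proof}
The left side is $H_\ast(Z/N)$, so it suffices to treat a prime field $\F$. The manifold $G/N$ is $\F$-acyclic. By Oliver's theorem \cite{oliver}, so is its orbit space under any closed subgroup $H\subset G$. This proves the lemma for $Z=G/H$, and the general case follows by induction over cells.
\end{proof}

For $k\geq 1$ we have $S^{k\C}/S^1=\Sigma\CP^{k-1}$, and therefore
\begin{equation}\label{spheres}
 S^{kW}/T=S^{\varepsilon k}\wedge(\Sigma\CP^{k-1})^{\wedge s}.
\end{equation}
The reduced homology of this space has a basis indexed by the sequences $\mathbf i=(i_1,\ldots,i_s)$ with $0<i_b<k$. The degree of $\mathbf i$ is $\varepsilon k+s+2\sum i_b$.

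We now collapse $\Ch$ onto neighbourhoods of its smallest strata. For even $d$, let the index $\nu$ take only the value $0$. For odd $d$, let it run from $1$ to $s$. Put
\[
 U_\nu=\bigoplus_{b\neq\nu}L_b,
\]
let $T_\nu\subset T$ be the product of the circles with $b\neq\nu$, and let $F_\nu\subset\Ch$ be the fixed set of $T_\nu$. Then $F_\nu/T$ is $\M_2(\ell)$ for even $d$ and $\M_3(\ell)$ for odd $d$. The sets $F_\nu$ are disjoint, because there are no collinear polygons.

Let $w_\nu:\Ch\to(n-2)U_\nu$ record the orthogonal projections of the unit vectors $z_1,\ldots,z_{n-2}$ to $U_\nu$. By the closing condition its zero set is $F_\nu$. For small $\eta>0$ the sets $\{|w_\nu|\leq\eta\}$ are disjoint and admit equivariant retractions $\rho_\nu$ to $F_\nu$. Define a $T$-map
\[
 \psi:\Ch_+\longrightarrow\bigvee_\nu (F_\nu)_+\wedge S^{(n-2)U_\nu}
\]
by $\psi(z)=\rho_\nu(z)\wedge w_\nu(z)/(\eta-|w_\nu(z)|)$ if $|w_\nu(z)|<\eta$, sending all other points to the base point. On orbit spaces we obtain
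\begin{equation}\label{psibar}
 \bar\psi:\Ch/T\longrightarrow\bigvee_\nu(F_\nu/T)_+\wedge(\Sigma\CP^{n-3})^{\wedge\dim T_\nu}.
\end{equation}
Note that $\dim T_\nu\geq 1$, because $d\geq 4$.

\begin{proposition}\label{injective}
Use the filtration of Proposition \ref{filtrations}(1) for odd $d$, and that of Proposition \ref{filtrations}(2) for even $d$. Over any field, the homology spectral sequence of the $T$-orbit space collapses at $E^1$, and $\bar\psi$ is injective on homology in positive degrees.
\end{proposition}

\begin{proof}
For pointed $T$-complexes $Z$ define homology theories
\[
 h_\ast(Z)=\tilde H_\ast(Z/T),\qquad h^\nu_\ast(Z)=\tilde H_\ast\bigl((Z\wedge S^{\infty U_\nu})/T\bigr).
\]
The inclusions $S^0\subset S^{\infty U_\nu}$ give a natural map $\lambda:h_\ast\to\bigoplus_\nu h_\ast^\nu$.

All isotropy groups in the source and target of $\psi$ are products of coordinate circles. If such a group $H$ does not contain $T_\nu$, it fixes a non-zero vector of $U_\nu$, and then $S^{\infty U_\nu}$ is $H$-contractible. Hence $h^\nu_\ast(Z)=h^\nu_\ast(Z^{T_\nu})$ for these spaces. The $\nu$-th component of $\psi$ is the identity on $T_\nu$-fixed sets, so it is an isomorphism on $h_\ast^\nu$. It follows that $\ker\bar\psi_\ast\subset\ker\lambda$.

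We make two claims. First, the spectral sequences for the $h^\nu_\ast$ collapse at $E^1$. Second, $\lambda$ is injective on $E^1$, apart from the one class that represents $H_0(\Ch/T)$. This class has no others in adjacent degrees. So the claims imply that the spectral sequence for $h_\ast$ collapses, and that $\lambda$ is injective on the positive degree homology of $\Ch/T$.

Let $d$ be even. Then
\[
 h^0_\ast(Z)=\tilde H_\ast(Z^T)\otimes\tilde H_\ast\bigl((\Sigma\CP^\infty)^{\wedge s}\bigr)
\]
for all spaces in the filtration. The fixed set $\Sigma(\M_2(\ell)_+)$ is filtered with $2\sum a_k$ spheres as quotients. This number is the total rank of its reduced homology, which proves the first claim. On $S^{kW}$ with $k\geq 1$, the map $\lambda$ is induced by the inclusions $\CP^{k-1}\subset\CP^\infty$ in (\ref{spheres}), so it is injective. The remaining quotient $\Sigma S^0$ carries the exceptional class.

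Let $d$ be odd. The $T_\nu$-fixed set of $B_k$ is $S(L_\nu)_+\wedge S^{kL_\nu}$, with orbit space $S^{2k}$. So $h^\nu_\ast(B_k)$ lies in degrees congruent to $s-1$ modulo $2$ for all $k$, which proves the first claim. For $k\geq 1$ use the cofibration
\[
 B_k\longrightarrow S^{kW}\longrightarrow S^{(k+1)W}.
\]
Its second map is an inclusion of bases in each of our theories. Up to a shift by one, $h_\ast(B_k)$ therefore has as a basis the sequences $\mathbf i$ of positive integers with maximum $k$, while $h_\ast^\nu(B_k)$ has those with $i_\nu=k$. The $\nu$-th component of $\lambda$ sends $\mathbf i$ to itself if $i_\nu=k$, and to zero otherwise. Hence $\lambda$ is injective. Finally $S(W)/T$ is a simplex, so $B_0$ carries only the exceptional class.
\end{proof}

\begin{lemma}\label{range}
Let $Z$ be the suspension of a finite complex. Assume that $Z$ is $(b-1)$-connected with $b\geq 3$, and that its integral homology is free and vanishes above degree $b+2n-7$. Then $Z$ is $\Lambda$-locally a wedge of spheres.
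\end{lemma}

\begin{proof}
Take a cell structure with zero cellular differential, and suppose that a skeleton is $\Lambda$-locally a wedge of spheres. The rational Hurewicz map of $Z$ is onto, so the next attaching maps have finite order. They lie in degree at most $b+2n-8$. By the theorems of Serre and Hilton, the homotopy groups of the wedge have no $p$-torsion below degree $b+2p-3$. For $p\geq n-2$ this is at least $b+2n-7$, so the attaching maps vanish over $\Lambda$.
\end{proof}

\begin{theorem}\label{wedge}
Both $\Ch/T$ and $\M$ are $\Lambda$-locally wedges of spheres.
\end{theorem}

\begin{proof}
Lemma \ref{range} applies to $\Sigma\CP^{n-3}$, and to $\Sigma^t\M_2(\ell)$ and $\Sigma^t\M_3(\ell)$ for $t\geq 3$. So the target of (\ref{psibar}) is $\Lambda$-locally a wedge of spheres.

By Proposition \ref{injective} the Betti numbers of $\Ch/T$ do not depend on the field, so its homology is free. The same proposition shows that $\bar\psi$ is split injective on reduced integral homology. Over $\Lambda$, a left inverse is induced by a map from the target of $\bar\psi$ to another wedge of spheres. Composing with $\bar\psi$ gives a homology isomorphism of simply connected spaces. This proves the statement for $\Ch/T$.

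By Lemma \ref{weyl}, $H_\ast(\M;\Lambda)$ is free and is a quotient of $H_\ast(\Ch/T;\Lambda)$. Its reduced part therefore has a basis of spherical classes. As $\M$ is simply connected, these classes define the required equivalence.
\end{proof}

\section{Poincar\'e polynomials and Steenrod operations}
\label{poincare}

The group $\mathcal W$ acts on (\ref{spheres}) by permuting and conjugating the factors. The classes of $\Sigma\CP^{k-1}$ have odd degree, so permutations act with their sign. Conjugating the $b$-th factor multiplies $\mathbf i$ by $(-1)^{i_b}$. For odd $d$, only even numbers of conjugations occur in $\mathcal W$. For even $d$, each conjugation is accompanied by the reflection of $\R^\varepsilon$, which contributes $(-1)^k$.

By Lemma \ref{weyl}, if $|\mathcal W|$ is invertible, the reduced homology of $S^{kW}/G$ for $k\geq 1$ has a basis indexed by the sequences in the definition of $R_k$. Thus $R_k$ is its Poincar\'e polynomial. We write the corresponding cohomology classes as
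\begin{equation}\label{monomials}
 u^{i_1}\wedge\cdots\wedge u^{i_s},
\end{equation}
where $u$ generates $H^2(\CP^{k-1})$. With coefficients in $\F_p$, the operation $\mathcal P^1$ acts on them as the derivation with $\mathcal P^1u^i=i\,u^{i+p-1}$.

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
By Theorem \ref{wedge} it remains to count the spheres. The filtrations in Proposition \ref{injective} are $G$-invariant, so we can pass to $\mathcal W$-coinvariants in the collapsing spectral sequence. For even $d$ this gives the stated polynomial at once. For odd $d$ it gives
\[
 t^{-1}\sum_k\mu_k(R_{k+1}-R_k)=t^{-1}\sum_k(a_{n-2-k}-a_k)R_k,
\]
which is the stated polynomial after reindexing.
\end{proof}

\begin{example}
For $d=5$ we have $R_k(t)=t^{10}Q_{k-4}(t^4)$, with the polynomials $Q_j$ of \cite{schuetz}, and we recover the formula given there. For $n=7$, after inverting $2$ and $3$, the space $\M_5(\ell)$ is the wedge of $S^{13}$ and $1+a_1-a_4$ copies of $S^9$.
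\end{example}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
We find a Steenrod operation of positive degree which is non-zero on $H^\ast(\M;\F_p)$. The assumption on $n$ gives $n-d\geq d/2+1\geq 3$.

Suppose first that $p>d/2$, so that $p$ does not divide $|\mathcal W|$. By Proposition \ref{injective}, the cohomology of the $G$-orbit space of any filtration quotient is, up to a shift, a subquotient of $H^\ast(\M;\F_p)$ over the Steenrod algebra.

For even $d$ use the quotient $S^{(n-2)W}$. There are at least $s+1$ exponents allowed in (\ref{monomials}). The least of them is some $i\in\{1,2\}$, and $i+p-1\leq n-4$ is also allowed. Then $\mathcal P^1$ is non-zero on any monomial which contains $u^i$ and not $u^{i+p-1}$.

For odd $d$ use $B_k$, where $k$ is the largest odd number not exceeding $n-3$. Then $k\geq p+2$ and $k\geq 2s+1$. The cohomology of $B_k/G$ is spanned by the monomials (\ref{monomials}) with odd exponents, the largest of which is $k$. One of them contains $u$ and not $u^p$, and $\mathcal P^1$ is non-zero on it.

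If $d$ is odd and $\ell=(1,\ldots,1,n-2)$, then $\Ch\cong S((n-2)W)$ by \cite[Prop.A.1]{schuetz}, so $\Sigma\M\simeq S^{(n-2)W}/G$. Here a monomial containing $u$ and not $u^p$ works for every $p$ with $d/2<p\leq n-3$.

Now suppose that $p\leq d/2$, so that $p+1\leq n-d$. A polygon which spans exactly $d-2$ dimensions has stabilizer $SO(2)$. The non-trivial part of its tangent representation in $\Ch$ is $\C^{n-2}$, of which $\C^{d-3}$ is tangent to the orbit. A small sphere in the remaining $\C^{n-d+1}$ gives a map $\CP^{n-d}\to\M^{\rm reg}$, and $\xi$ pulls back to the sum of a Hopf bundle and a trivial bundle.

Let $x\in H^\ast(\M^{\rm reg};\F_p)$ be $p_1(\xi)$ and $\theta=\mathcal P^1$ if $p$ is odd. Let $x=w_2(\xi)$ and $\theta=Sq^2$ if $p=2$. Pulling back to $\CP^{n-d}$ shows that $\theta x\neq 0$. By Poincar\'e duality there is a compactly supported class $y$ with $(\theta x)y\neq 0$ in $H^D_c(\M^{\rm reg})$. The Cartan formula for $\theta(xy)$ shows that one of $\theta(xy)$, $\theta y$ and, for $p=2$, $Sq^1y$ is non-zero. These classes lie in $H^\ast(\M,\M^{\rm sing})$ in degrees at least $D-4$. As $\dim\M^{\rm sing}\leq D-7$, the non-zero one remains non-zero in $H^\ast(\M)$.
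\end{proof}

\section{Lower bounds for the category}
\label{lower}

If $\cat\M<j$, the reduced diagonal $\bar\Delta_j:\M\to\M^{\wedge j}$ is null-homotopic. We detect $\bar\Delta_j$ in stable homotopy, in two different ways.

\begin{lemma}\label{quotientmap}
Let $p\geq\max\{7,d\}$ be a prime, $k=p(p-1)$, and $f:S^{kW}\to S^{kW}/G$ the quotient map. If $js\leq(p-1)^2$, then $f^{\wedge j}$ is stably essential.
\end{lemma}

\begin{proof}
We work with $p$-local spectra. The quotient map $f_T:S^{kW}\to S^{kW}/T$ is a suspension of the $s$-th smash power of the Hopf map $S^{2k-1}\to\CP^{k-1}$. So $f_T^{\wedge j}\neq 0$ by Proposition \ref{hopf}.

Since $G$ is connected, $wf_T\simeq f_T$ for all $w\in\mathcal W$. Hence $f_T$ factors through the summand of $S^{kW}/T$ given by the idempotent $|\mathcal W|^{-1}\sum w$. By Lemma \ref{weyl} this summand maps to $S^{kW}/G$ by an equivalence. Therefore $f_T$ factors through $f$, and $f^{\wedge j}\neq 0$.
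\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By making $c$ small we may assume that $m=m(\ell)$ is large in terms of $d$. Choose a prime $p$ with $m^{1/4}/2\leq p\leq m^{1/4}$, and put $k=p(p-1)$ and $j=\lfloor(p-1)^2/s\rfloor$. Then $jk\leq m$, so there is a set $J\subset\{1,\ldots,n-1\}$ with $jk$ elements such that $J\cup\{n\}$ is short. It follows that $J\cup\{i\}$ is short for every $i$. Fixing the $z_i$ with $i\notin J$ at distinct points therefore gives a map $(S^W)^J\to\St$.

Divide $J$ into $j$ blocks of size $k$. Each block defines a map $\St/G\to S^{kW}/G$, by projecting to $(S^W)^k$ and collapsing to the smash product. The composition
\[
 (S^W)^J\longrightarrow\St/G\stackrel{\bar\Delta_j}{\longrightarrow}(\St/G)^{\wedge j}\longrightarrow(S^{kW}/G)^{\wedge j}
\]
is the collapse onto the top cell, followed by $f^{\wedge j}$. The collapse has a stable section, so the composition is essential by Lemma \ref{quotientmap}. Hence $\cat\M\geq j\geq c\sqrt m$.
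\end{proof}

The second argument rests on the extension of Carlsson's theorem \cite{carlss} due to May, Snaith and Zelewski \cite{masnze}. Let $\Gamma$ be a finite $p$-group, $\Pi$ a compact Lie group, and $E_\Gamma\Pi\to B_\Gamma\Pi$ the universal $\Gamma$-equivariant principal $\Pi$-bundle. Their theorem says that for $Z=(B_\Gamma\Pi)_+$ the map
\begin{equation}\label{segal}
 (\Sigma^\infty_\Gamma Z)^\Gamma\longrightarrow(\Sigma^\infty_\Gamma Z)^{h\Gamma},
\end{equation}
from the fixed points of the genuine suspension spectrum to its homotopy fixed points, is an equivalence after completion at $p$.

\begin{lemma}\label{zerosection}
Let $\rho:\Gamma\to\Pi$ be a homomorphism, and $U$ a representation of $\Pi$ with $U^{\rho(\Gamma)}=0$. Then the composition of $B\rho$ with the zero section into the Thom space $B\Pi^U$ is stably essential on some finite skeleton of $B\Gamma$.
\end{lemma}

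\begin{proof}
Let $Z=(E_\Gamma\Pi)_+\wedge_\Pi S^U$. For a closed subgroup $\Pi'\subset\Pi$ we have $E_\Gamma\Pi/\Pi'=B_\Gamma\Pi'$. By induction over the $\Pi$-cells of $S^U$, the map (\ref{segal}) is a $p$-adic equivalence for this $Z$. There is a $\Gamma$-map from $B\Pi^U$, with trivial action, to $Z$ which is an ordinary homotopy equivalence. So the target of (\ref{segal}) is the spectrum of stable maps from $B\Gamma_+$ to $B\Pi^U$.

Choose $x\in E_\Gamma\Pi$ fixed by the graph of $\rho$. Then $[x,0]\in Z^\Gamma$ defines a class $\zeta$ in the equivariant stable homotopy group $\pi_0^\Gamma(Z)$, and (\ref{segal}) sends $\zeta$ to the composition in the lemma. The space $Z^\Gamma$ is the Thom space of the fixed subbundle over $(B_\Gamma\Pi)^\Gamma$. This subbundle has rank $0$ over the component of $x$, so $[x,0]$ is not in the component of the base point. Passing to geometric fixed points thus gives a homomorphism $\pi_0^\Gamma(Z)\to\Z$ which sends $\zeta$ to $1$.

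Hence $\zeta$ is not divisible by $p$, and the resulting stable map $B\Gamma_+\to B\Pi^U\wedge S/p$ is non-zero, where $S/p$ is the Moore spectrum. The groups of maps from finite spectra to this target are finite. So there is no $\lim^1$ term, and the map is non-zero on a finite skeleton.
\end{proof}

Let $V$ be the representation of $G$ on the symmetric endomorphisms of $W$ with trace zero.

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Here $r=2s$, where $s$ is a power of a prime $p$. Let $\Gamma\subset U(s)\subset G$ be generated by the diagonal matrices of order dividing $p^2$ and by a cyclic permutation of the coordinates. This is a finite $p$-group. The $L_b$ are pairwise non-isomorphic irreducible real representations of the diagonal subgroup, and they are permuted transitively. So $\Gamma$ acts irreducibly on $W$, and $V^\Gamma=0$.

Regard $S(\infty W)$ as a space of matrices $x$ with $r$ rows. The map
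\[
 x\mapsto\bigl((xx^t)^{-1/2}x,\,xx^t\bigr)
\]
identifies the matrices of rank $r$ with the product of the infinite Stiefel manifold and the set of positive definite matrices of trace one. The latter set is equivariantly homeomorphic to $V$. Collapsing the matrices of lower rank therefore defines a map $S(\infty W)/G\to BG^V$. On the Stiefel manifold $\{xx^t=\frac1r I\}$ it induces the zero section. The orthogonal projections of the $z_i$ to $W$ never all vanish on $\Ch$, so they define a $G$-map $\Ch\to S(\infty W)$. We obtain a map $\M\to BG^V$.

Fix $j$, and apply Lemma \ref{zerosection} to the diagonal homomorphism $\Gamma\to G^j$ and the external sum of $j$ copies of $V$. We get a number $b$, depending only on $j$ and $d$, such that
\[
 B\Gamma^{(b)}\longrightarrow BG^V\stackrel{\bar\Delta_j}{\longrightarrow}(BG^V)^{\wedge j}
\]
is essential, where the first map is given by the zero section.

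If $n-m(\ell)-3\geq b$, Lemmas \ref{connected} and \ref{retract} give a $\Gamma$-map $E\Gamma^{(b)}\to\St_\emptyset(W)\to\Ch$. As $S(\infty W)$ is contractible, any two $\Gamma$-maps from $E\Gamma^{(b)}$ into it are equivariantly homotopic, and one of them has its image in the Stiefel manifold. So the map $B\Gamma^{(b)}\to BG^V$ above factors through $\M$ up to homotopy, and $\cat\M\geq j$.

Otherwise $m(\ell)>n-b-3$, and Theorem \ref{thmB}(1) gives $\cat\M\geq j$ once $n$ is large in terms of $j$ and $d$.
\end{proof}

\section{An upper bound for the category}
\label{upper}

In this section $r=d-1\geq 3$ is not twice a prime power.

\begin{lemma}\label{split}
Let $\xi$ be an oriented vector bundle of rank $r$ over a paracompact space with the homotopy type of a finite complex. Then the base is covered by $3(r-1)$ open sets, over each of which $\xi$ has a subbundle of rank between $1$ and $r-2$.
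\end{lemma}

\begin{proof}
Let $Gr_k$ be the Grassmannian of $k$-planes in $W$, for $0<k<r$. For odd $r$ we have $\chi(Gr_1)=1$. For $r=2s$ we have $\chi(Gr_{2k})=\binom sk$, and these numbers have no common factor since $s$ is not a prime power. So there are integers $n_k$ with $\sum n_k\chi(Gr_k)=1$.

Embed $Gr_k$ in $S(V)$ by normalizing the traceless part of the orthogonal projection. In an open hemisphere of $S^2$ choose disjoint compact subsurfaces $P_k$, possibly disconnected, with $\chi(P_k)=n_k$. The map $(y,A)\mapsto y\otimes A$ embeds $X=\coprod P_k\times Gr_k$ in $S(3V)$ as an invariant submanifold with boundary, and $\chi(X)=1$.

Let $\rho$ be an equivariant retraction of a neighbourhood onto $X$. Let $\varphi$ be an invariant function with values in $[0,1]$, supported in that neighbourhood and equal to $1$ near $X$. Define $g:S(3V)\to S(3V)$ by normalizing the vector
\[
 \varphi(x)\rho(x)-(1-\varphi(x))x.
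\]
This vector is never zero, and it is a positive multiple of $x$ only for $x\in X$. Since $g=\rho$ near $X$, the Lefschetz number of $g$ is $\chi(X)=1$. Hence $g$ has degree zero, and its mapping telescope is a contractible $G$-space.

We may assume that the base of $\xi$ is a finite complex. The frame bundle then maps equivariantly to the telescope. By compactness it lands in a finite stage, which retracts equivariantly to $S(3V)$. So $\xi$ has three symmetric traceless endomorphisms which never vanish simultaneously. For each of them and each $0<i<r$, take the open set on which the $i$-th eigenvalue differs from the next. These sets cover the base, and over each of them $\xi$ is the sum of two non-zero spectral subbundles. The smaller one has rank at most $\lfloor r/2\rfloor\leq r-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
Write $m=m(\ell)$. If $n-3<2m$, then $\cat\M\leq D<2mr$. So assume that $n-3\geq 2m$, and put $b=n-m-4$. Then $b\geq 0$ and $D<(n-3)r\leq 2r(b+1)$.

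For $0\leq k\leq m$, let $Y_k\subset\M^{\rm reg}$ be the set on which exactly $k$ of the vectors $z_1,\ldots,z_{n-1}$ equal $e_1$. These sets cover $\M^{\rm reg}$. They are submanifolds, because the chains with $z_i=e_1$ for all $i\in J$ form the chain space of the generic vector obtained by merging the links in $J\cup\{n\}$.

Let $Y$ be the intersection of $Y_k$ with one of the open sets which Lemma \ref{split} provides for the bundle $\xi$ over $\M^{\rm reg}$, and let $\xi'$ be the subbundle over $Y$. Triangulate $Y$, and divide the possible dimensions of simplices into $2r$ blocks of $b+1$ consecutive integers. For each block, take the union of the open stars of the corresponding vertices in the barycentric subdivision. This covers $Y$ by $2r$ open subsets, each homotopy equivalent to a complex of dimension at most $b$.

Let $Y'$ be a component of one of these subsets. The set $J=\{i<n\mid z_i=e_1\}$ is constant on $Y'$. The remaining $z_i$, in stereographic coordinates, are sections of $\xi$. Together they form a section of the associated bundle with fibre $\St_J(W)$. This bundle has a subbundle with fibre $\St_J(W')$, where $W'$ is the fibre of $\xi'$. By Lemma \ref{connected} the pair of fibres is $b$-connected, so the section can be deformed into the subbundle.

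We get a homotopy of $Y'$ in $\St/G$. It ends in the non-free orbits, because $\dim W'\leq r-2$. By Lemmas \ref{retract} and \ref{singular}, $Y'$ is contractible in $\M$. As $\M$ is connected, the same holds for each of the $2r$ subsets, and hence for an open tubular neighbourhood of it in $\M^{\rm reg}$.

Thus $\M^{\rm reg}$ is covered by $(m+1)\cdot 3(r-1)\cdot 2r$ open sets which are contractible in $\M$. By Lemma \ref{singular} one more such set covers $\M^{\rm sing}$. Hence $\cat\M\leq 6r(r-1)(m+1)$.
\end{proof}

\appendix

\section{Smash powers of the Hopf map}

Let $p\geq 7$ be a prime and $q=2p-2$. All spectra in this appendix are $p$-local. We use the following facts about the stable stems $\pi_\ast$.
\begin{enumerate}
\item[(a)] For $0<i<2p$ the group $\pi_{iq-2}$ is zero, except that $\pi_{pq-2}=\Z/p$ with generator $\beta_1$. This is due to Toda, see \cite[\S 4.4]{ravenel}.
\item[(b)] We have $\beta_1^{(p-1)^2}\neq 0$, by Lee and Ravenel \cite{leerav}.
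\end{enumerate}
The operation $P=\mathcal P^1$ detects $\alpha_1\in\pi_{q-1}$. It generates the Hopf subalgebra $A=\F_p[P]/(P^p)$ of the Steenrod algebra.

\begin{lemma}\label{beta}
Let $C$ be a spectrum with $p$ cells whose mod $p$ cohomology is free over $A$. Then $\beta_1\wedge 1_C=0$.
\end{lemma}

\begin{proof}
Let $M$ be the smash product of $C$ with its dual, and $\iota:S^0\to M$ the unit. We have to show that $\iota\beta_1=0$. The cells of $M$ have dimensions $iq$ with $|i|<p$, and $H_\ast(M;\F_p)$ is free over $A$. The Hurewicz image $x$ of $\iota$ is killed by $P$, so $x=P^{p-1}y$ with $y$ of degree $(p-1)q$.

Let $N$ be obtained from $M$ by collapsing the cells of negative dimension, and let $N^0$ be its $0$-skeleton. By (a), $\pi_{pq-2}(M)\to\pi_{pq-2}(N)$ is injective. So it suffices to show that $x\beta_1\in\pi_{pq-2}(N^0)$ vanishes in $N$.

Again by (a), the element $y\alpha_1$ on the top cells lifts to some $\gamma\in\pi_{pq-1}(N/N^0)$. Its boundary in $\pi_{pq-2}(N^0)$ has the form $z\beta_1$ with $z\in H_0(N;\F_p)$, and $z\beta_1$ vanishes in $N$. We claim that $x$ is a multiple of $z$.

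Let $\phi:N^0\to S^0$ satisfy $\phi_\ast z=0$. Then $\gamma$ lifts to the pushout $N\cup_\phi S^0$. In the homology of the mapping cone of this lift, $P$ sends the new cell to a non-zero multiple of $y$. Hence $P^p$ sends it to a unit times $\phi_\ast x$. Since $P^p=0$, we get $\phi_\ast x=0$. This holds for all such $\phi$, which proves the claim.
\end{proof}

\begin{proposition}\label{hopf}
Let $k=p(p-1)$, and let $h:S^{2k-1}\to\CP^{k-1}$ be the Hopf map. Then $h^{\wedge j}$ is stably non-zero at $p$ for $j\leq(p-1)^2$.
\end{proposition}

\begin{proof}
By \cite{minito}, the cells of $\CP^{k-1}$ whose dimension is a positive multiple of $q$ form a stable summand $E$. Let $\bar h:S^{2k-1}\to E$ be the component of $h$, and $C$ its cofibre. Then $H^\ast(C;\F_p)$ is the span of the classes $u^{i(p-1)}$, $1\leq i\leq p$, in $H^\ast(\CP^k;\F_p)$. As $Pu^{i(p-1)}=-i\,u^{(i+1)(p-1)}$, this module is free over $A$. By Lemma \ref{beta}, $\beta_1$ acts trivially on $C$.

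Write $\bar h^{\wedge j}$ as a composition of $j$ maps, each applying $\bar h$ to one factor. Its fibre then has a filtration with $j$ quotients, each a shift of some $E^{\wedge i}\wedge C$. So $\beta_1^j$ acts trivially on the fibre. If $\bar h^{\wedge j}$ were zero, a sphere would be a retract of the fibre, and we would get $\beta_1^j=0$. This contradicts (b).
\end{proof}

\end{document}
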